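\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fzn}{F(2^{\Z^n})}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}

\begin{document}

\title{On minimal regulated partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Gao and Jackson on Borel rectangular partitions: every free Borel action of $\Z^2$ has a Borel nondegenerate minimal regulated partition, while for $n\geq 3$ the free part $\fzn$ of the shift has none. The negative half follows from an extremal argument in $\Z^3$ and the Baire category theorem on the circle. The positive half is the case $n=2$ of a construction which works in every dimension and improves the upper bound for the continuous regulation number from $3\cdot 2^{n-2}$ to $2^{n-1}+1$. In particular, we also recover the value $5$ in dimension $3$.
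\end{abstract}

\maketitle

\section{Introduction}

Borel combinatorics, initiated by Kechris, Solecki and Todorcevic \cite{KST}, asks which combinatorial constructions can be carried out definably on all orbits of an action at once. For free actions of $\Z^n$, a basic tool is a partition of the orbits into finite rectangles. Such partitions are used in the hyperfiniteness proof of \cite{GJ2015} and in the marker constructions of \cite{GJKSBorel}.

Gao and Jackson \cite{GJ2026} studied how many rectangles of such a partition must meet at a point. They call a partition into rectangles a \emph{regulated partition}, and call it \emph{$\gamma$-regulated} if at most $\gamma$ rectangles meet at any point. Necessarily $\gamma\geq n+1$, and the $(n+1)$-regulated partitions are called \emph{minimal}. A regulated partition is \emph{nondegenerate} if, on every orbit and in every coordinate direction, some rectangle is more than one point thick. Precise definitions are in Section~\ref{sec:prelim}. Our purpose is to give a simple proof of their main theorem, in the following form. Here $\fzn$ is the free part of the shift action of $\Z^n$ on $2^{\Z^n}$.

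\begin{thm}\label{thm:main1}
\leavevmode
\begin{enumerate}
\item Every free Borel action of $\Z^2$ on a Polish space has a Borel, nondegenerate, minimal regulated partition.
\item For $n\geq 3$, $\fzn$ has no Borel, nondegenerate, minimal regulated partition. Neither does any free Borel action of $\Z^n$ which receives an equivariant Borel map from a continuous action on a nonempty compact metric space in which each standard generator acts minimally.
\end{enumerate}
\end{thm}

The scope of (2) requires a comment. In \cite[Theorem 1.1]{GJ2026} the negative half is asserted for all free Borel actions, while the proof is given for $\fzn$. The unrestricted assertion is false: it fails for $\Z^n$ acting on itself and for the dyadic odometer, as we verify in Section~\ref{sec:remarks}. Part (2) consists of the case proved in \cite{GJ2026}, together with a further class of actions.

The \emph{regulation numbers} $\gamma_B(n)$ and $\gamma_c(n)$ are the least $\gamma$ for which $\fzn$ has a nondegenerate $\gamma$-regulated partition that is Borel, respectively clopen. Our arguments also give the following.

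\begin{thm}\label{thm:main2}
We have $\gamma_B(2)=\gamma_c(2)=3$, and for all $n\geq 3$,
$$ n+2\leq \gamma_B(n)\leq \gamma_c(n)\leq 2^{n-1}+1. $$
In particular, $\gamma_B(3)=\gamma_c(3)=5$.
\end{thm}

This strengthens \cite[Theorem 1.2]{GJ2026}, where the upper bound is $3\cdot 2^{n-2}$ and the value $5$ needs a separate construction.

Gao and Jackson give two forcing proofs of the negative half. Both follow a growing sequence of ``virtual maximal surfaces'' through the partition, and then build a Cohen condition that obstructs the growth. From the second proof \cite[Section 9]{GJ2026} we keep the overall plan: a minimal partition has long straight boundary segments, whereas a Borel partition avoids them on some orbit. We prove the first statement by looking at a longest segment, using only two facts about a single unit cube. We prove the second by pulling the partition back to a rotation action on the circle. No classification of local configurations, no surfaces and no forcing are needed.

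Several ingredients come from earlier work. The counts in Lemmas~\ref{lem:slide} and \ref{lem:local}(b) occur in \cite[Lemmas 4.2, 4.3 and 5.5]{GJ2026}, and in the study of proper box tilings by Francis and Gon\c{c}alves \cite[Sections 3 and 4]{FG}. Chandgotia and Unger \cite{CU} used Baire category for actions with minimal generators, including coded circle rotations, to reprove results obtained by forcing in \cite{GJKS2022}; see also \cite[Section 2.3]{BBLW}. Our construction combines markers in general position, as in \cite{GJ2015}, with the vertical decomposition of computational geometry, which appears for the plane in \cite[Lemma 5.2]{GJ2026}. Sparse clopen sets meeting all coordinate lines were constructed by Gao and Wang \cite{GW}. What we add is the extremal proof of Theorem~\ref{thm:seams} and the count by vertical edges in Theorem~\ref{thm:upper}. Everything we use is proved below, apart from the Baire category theorem, the Baire property of Borel sets, and the density of the orbits of an irrational rotation.

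The paper proceeds as follows. Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:min} we find long boundary segments in minimal partitions of $\Z^n$ for $n\geq 3$. In Section~\ref{sec:clopen} we prove the upper bound, and with it Theorem~\ref{thm:main1}(1). In Section~\ref{sec:borel} we prove Theorem~\ref{thm:main1}(2) and deduce Theorem~\ref{thm:main2}. Section~\ref{sec:remarks} gives the counterexamples mentioned above.

\section{Regulated Partitions of $\Z^n$}\label{sec:prelim}

We write $e_1,\dots,e_n$ for the standard generators of $\Z^n$ and $x_i$ for the $i$-th coordinate of $x\in\Z^n$. Distances are measured in the supremum norm $\|\cdot\|$. Intervals are intervals of integers unless we say otherwise.

A \emph{rectangle} in $\Z^n$ is a product of $n$ nonempty finite intervals, called its \emph{sides}. It is a \emph{unit $k$-cube} if $k$ of its sides have two points and the others have one. Unit $1$-cubes are called \emph{edges}, and unit $2$-cubes \emph{unit squares}.

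\begin{defn}
A \emph{regulated partition} of $\Z^n$ is a partition $\sP$ of $\Z^n$ into rectangles. It is \emph{$\gamma$-regulated} if every unit $n$-cube meets at most $\gamma$ elements of $\sP$, and \emph{minimal} if it is $(n+1)$-regulated.
\end{defn}

In \cite{GJ2026} each lattice point is replaced by the closed cube of side length $1$ centered at it, and one counts the thickened rectangles containing a point $p\in\R^n$. The two definitions agree. Indeed, the lattice points whose cubes contain $p$ lie in a unit $n$-cube, and they fill it when $p$ is its center.

\begin{lem}\label{lem:slide}
Let $\sP$ be a regulated partition of $\Z^n$. If some unit $k$-cube meets $m$ elements of $\sP$, then some unit $n$-cube meets at least $m+n-k$ elements of $\sP$.
\end{lem}

\begin{proof}
It suffices to gain one dimension and one rectangle. Let $C$ be a unit $k$-cube, $k<n$, which meets exactly $P_1,\dots,P_m\in\sP$, and let the $j$-th coordinate be constant on $C$. Translate $C$ by $e_j$ repeatedly, as long as every point stays in its own rectangle. The rectangles are finite, so this stops at a cube $C'$ with a point $y\in C'\cap P_s$ such that $y+e_j\notin P_s$. The $j$-th side of each $P_t$ contains $y_j$, so $y+e_j\in P_t$ would imply $y\in P_t$. Hence $y+e_j$ lies in none of $P_1,\dots,P_m$, and the unit $(k+1)$-cube $C'\cup(C'+e_j)$ meets at least $m+1$ rectangles.
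\end{proof}

Taking $k=0$, we see that a $\gamma$-regulated partition has $\gamma\geq n+1$.

\begin{defn}
Let $\Z^n$ act freely on a Polish space $X$. A \emph{regulated partition} of $X$ is a partition $\sP$ of $X$ into sets $R\cdot x$, where $x\in X$ and $R$ is a rectangle. For $x\in X$ let $\sP_x=\{R\subseteq\Z^n\colon R\cdot x\in\sP\}$, and for $g\in\Z^n$ let
$$ X_g=\{x\in X\colon x\text{ and }g\cdot x\text{ lie in the same element of }\sP\}. $$
We say that $\sP$ is
\begin{enumerate}
\item[(i)] \emph{$\gamma$-regulated} (\emph{minimal}) if every $\sP_x$ is;
\item[(ii)] \emph{Borel} (\emph{clopen}) if every $X_g$ is;
\item[(iii)] \emph{nondegenerate} if each of $X_{e_1},\dots,X_{e_n}$ meets every orbit.
\end{enumerate}
\end{defn}

These are the notions of \cite[Sections 6 and 8]{GJ2026}. The shift action is given by $(g\cdot z)(h)=z(h+g)$ for $z\in 2^{\Z^n}$. Its free part $\fzn$ is a $0$-dimensional Polish space on which $\Z^n$ acts freely and continuously.

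\section{Minimal Regulated Partitions of $\Z^n$}\label{sec:min}

\begin{defn}
Let $\sP$ be a regulated partition of $\Z^n$. An edge is \emph{cut} if its two points lie in different elements of $\sP$. A \emph{seam} of length $L$ is a sequence of cut edges
$$ E,\ E+e_j,\ \dots,\ E+(L-1)e_j, $$
where $e_j$ is perpendicular to $E$.
\end{defn}

\begin{lem}\label{lem:local}
Let $\sP$ be a regulated partition of $\Z^n$.
\begin{enumerate}
\item[(a)] If one edge of a unit square is cut and the opposite edge is not, then the other two edges are cut.
\item[(b)] Let $C$ be a unit $3$-cube meeting at most four elements of $\sP$. If three parallel edges of $C$ are cut, then so is the fourth edge parallel to them.
\end{enumerate}
\end{lem}

\begin{proof}
A rectangle containing three points of a unit square contains the fourth. So if two adjacent edges of the square are uncut, then all its edges are uncut. This proves (a).

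For (b), call the direction of these edges vertical, and suppose that $E$ is the only uncut vertical edge of $C$. An element of $\sP$ meeting both the top and the bottom face of $C$ intersects $C$ in a union of uncut vertical edges. So there is exactly one such element, and it intersects $C$ in $E$. The other three points of the top face lie in at least two elements of $\sP$, since a single one would contain the whole face. The same holds for the bottom face. Thus $C$ meets at least $1+2+2=5$ elements of $\sP$, a contradiction.
\end{proof}

The next theorem is the combinatorial core of the paper.

\begin{thm}\label{thm:seams}
For $n\geq 3$, every minimal regulated partition $\sP$ of $\Z^n$ has arbitrarily long seams.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:slide}, every unit $3$-cube meets at most four elements of $\sP$. Restricting $\sP$ to $\Z^3\times\{0\}^{n-3}$, we may therefore assume $n=3$. Below, (a) and (b) refer to Lemma~\ref{lem:local}.

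Suppose the lengths of seams are bounded. Cut edges exist because rectangles are finite, so there is a longest seam, of length $L\geq 1$. Call an edge $E$ of $\Z^2$ \emph{tall} if $E\times\{t\}$ is cut for all $1\leq t\leq L$. After permuting and translating the coordinates, we may assume that there is a tall edge. Let
\begin{align*}
T&=\{u\in\Z^2\colon \{u,u+e_1\}\text{ or }\{u,u+e_2\}\text{ is tall}\},\\
D&=\{u\in\Z^2\colon \{u\}\times\{L,L+1\}\text{ is cut}\}.
\end{align*}

\emph{Claim 1. $T\subseteq D$.} If $E$ is tall, then $E\times\{L\}$ is cut, while $E\times\{L+1\}$ is uncut by the maximality of $L$. By (a) for the square $E\times\{L,L+1\}$, both points of $E$ are in $D$.

\emph{Claim 2. If $u\in T$, then $u+e_1\in T$ or $u+e_2\in T$.} By symmetry, assume that $E=\{u,u+e_1\}$ is tall. Let $E'=E+e_2$ and $S=E\cup E'$. For $1\leq t<L$, (b) for the cube $S\times\{t,t+1\}$ shows that $E'\times\{t\}$ is cut iff $E'\times\{t+1\}$ is cut. So either $E'$ is tall, or $E'\times\{t\}$ is uncut for all $1\leq t\leq L$. In the first case $u+e_2\in T$. In the second, (a) for the squares $S\times\{t\}$ shows that $\{u+e_1,u+e_1+e_2\}$ is tall, and so $u+e_1\in T$.

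Since $T\neq\varnothing$, the two claims give a path in $D$ with $2L$ steps, each equal to $e_1$ or $e_2$. By (b) for the cube $(u+\{0,1\}^2)\times\{L,L+1\}$,
$$ u,\ u+e_2,\ u+e_2+e_1\in D\ \Longrightarrow\ u+e_1\in D. $$
So whenever a step $e_2$ is followed by a step $e_1$, we can interchange them, and the path remains in $D$. After finitely many interchanges the path consists of two straight segments, one of which has at least $L+1$ points. The edges $\{u\}\times\{L,L+1\}$ over these points form a seam of length greater than $L$, a contradiction.
\end{proof}

\section{Clopen Regulated Partitions of $\fzn$}\label{sec:clopen}

Throughout this section we fix $n\geq 2$ and a free Borel action of $\Z^n$ on a Polish space $X$. By the \emph{continuous case} we mean that $X$ is $0$-dimensional and the action is continuous, as for $\fzn$. We begin with the standard marker lemma (cf.\ \cite{KST} and \cite[Lemma 2.1]{GJ2015}).

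\begin{lem}\label{lem:marker}
Let $K\subseteq\Z^n\setminus\{0\}$ be finite, with $K=-K$. There is a Borel set $M\subseteq X$, clopen in the continuous case, such that $X$ is the disjoint union of $M$ and $K\cdot M$.
\end{lem}

\begin{proof}
Let $(U_k)$ be a countable basis of $X$, clopen in the continuous case. Each $x$ lies in some $U_k$ that misses the finite set $K\cdot x$. So the sets $V_k=U_k\setminus K\cdot U_k$ cover $X$, and $V_k\cap K\cdot V_k=\varnothing$. Put $M_k=V_k\setminus K\cdot\bigcup_{j<k}M_j$ and $M=\bigcup_kM_k$. Then $M$ and $K\cdot M$ are complementary Borel sets. In the continuous case both are open.
\end{proof}

\begin{thm}\label{thm:upper}
For every $\ell\geq 1$, $X$ has a Borel $(2^{n-1}+1)$-regulated partition in which every side of every rectangle has at least $\ell$ points. In the continuous case the partition can be taken to be clopen.
\end{thm}

\begin{proof}
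Call the direction $e_n$ vertical. We place well-separated horizontal plates that interrupt all vertical lines, and fill the rest of the space with vertical rods. We then merge rods to make the rectangles thick.

\emph{Markers.} Fix an integer $r>4n\ell\cdot 17^n$. Let $K$ consist of all $g\in\Z^n$ with $0<\|g\|\leq 8r$ such that either $\|g\|<r$ or some coordinate of $g$ is at distance less than $2\ell$ from $r\Z$. Take $M$ as in Lemma~\ref{lem:marker}, and call its points \emph{markers}. Identify an orbit with $\Z^n$; the construction will not depend on the choice of origin. The markers have the following properties.
\begin{enumerate}
\item[(i)] Distinct markers $m,m'$ satisfy $\|m-m'\|\geq r$. If $\|m-m'\|\leq 8r$, then every $m_i-m'_i$ is at distance at least $2\ell$ from $r\Z$.
\item[(ii)] Every translate of $[0,3r)^n$ contains a marker.
\end{enumerate}
Property (i) restates $M\cap K\cdot M=\varnothing$. For (ii), suppose that $[0,3r)^n$ contains no marker. Each of the $r$ points $(t,\dots,t)$, $r\leq t<2r$, is then at distance at least $r$ from all markers, and so lies in $K\cdot M$. Hence for each such $t$ there are a marker $m\in[-7r,10r)^n$ and an $i$ such that $t-m_i$ is at distance less than $2\ell$ from $r\Z$. By (i) this cube contains at most $17^n$ markers, and each serves at most $4n\ell$ values of $t$. This contradicts the choice of $r$.

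\emph{Plates and rods.} The \emph{plate} of a marker $m$ is the rectangle
$$ P_m=m+[0,3r)^{n-1}\times[0,\ell), $$
and its \emph{shadow} is its projection to the first $n-1$ coordinates. If the shadows of distinct plates $P_m,P_{m'}$ are at distance at most $1$, then $|m_n-m'_n|\geq 2\ell$ by (i), so at least $\ell$ levels lie strictly between the two plates. In particular, no unit $n$-cube meets two plates.

A \emph{rod} is a maximal vertical segment disjoint from the plates. By the preceding paragraph, every rod has at least $\ell$ points. It has fewer than $3r$ points: if $u\in\Z^{n-1}$ and $J$ is an interval with $3r$ points, then by (ii) there is a marker $m\in(u-[0,3r)^{n-1})\times J$, and $P_m$ meets $\{u\}\times J$.

The plates and rods thus form a regulated partition. A unit $n$-cube meets at most one plate, and each of its $2^{n-1}$ vertical edges meets at most one rod. So this partition is $(2^{n-1}+1)$-regulated. Merging rods can only decrease these counts.

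\emph{Merging.} Every rod stands on a unique plate. Fix a plate $P_m$, and let $N$ be the set of markers at distance at most $4r$ from $m$. For each $i<n$, the numbers $m'_i$ and $m'_i+3r$, for $m'\in N$, are pairwise at least $2\ell$ apart by (i). They divide $[m_i,m_i+3r)$ into intervals $[a,b)$ with at least $2\ell$ points each. The products of these intervals partition the shadow of $P_m$ into \emph{cells}. For $m'\in N$, each cell is contained in or disjoint from the shadow of $P_{m'}$.

A rod standing on $P_m$ ends just below the first plate $P_{m'}$ above it, and $m'\in N$ because $3r+\ell\leq 4r$. Therefore all rods standing on $P_m$ over the same cell have the same length. Replace them by their union, which is a rectangle with at least $\ell$ points in each side. Doing this for every plate and cell gives the required partition.

Finally, the rectangle containing a point $x$ is determined by the markers at distance at most $8r$ from $x$. So each $X_g$ is a finite Boolean combination of translates of $M$. It is therefore Borel, and clopen in the continuous case.
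\end{proof}

For $\ell\geq 2$ the partition is nondegenerate. Since $2^{n-1}+1=3$ for $n=2$, this proves Theorem~\ref{thm:main1}(1).

\section{Borel Regulated Partitions of $\fzn$}\label{sec:borel}

Recall that a homeomorphism is \emph{minimal} if all its orbits are dense.

\begin{thm}\label{thm:lower}
Let $n\geq 3$, and let $\Z^n$ act continuously on a nonempty compact metric space $Y$ so that each $e_j$ acts minimally. Let $\Z^n$ act freely and in a Borel way on a Polish space $X$, and let $\varphi\colon Y\to X$ be an equivariant Borel map. Then $X$ has no Borel, nondegenerate, minimal regulated partition.
\end{thm}

\begin{proof}
Let $\sP$ be a Borel nondegenerate regulated partition of $X$, and put $A_i=\varphi^{-1}(X_{e_i})$ for $1\leq i\leq n$. By nondegeneracy, the countably many translates of the Borel set $A_i$ cover $Y$. So $A_i$ is nonmeager, and there is a nonempty open set $U_i$ with $U_i\setminus A_i$ meager. By the Baire category theorem, choose $y\in Y$ whose orbit avoids all the sets $U_i\setminus A_i$. In the partition $\sP_{\varphi(y)}$ of $\Z^n$, the edge $\{g,g+e_i\}$ is then uncut whenever $g\cdot y\in U_i$.

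Since each $e_j$ acts minimally and $Y$ is compact, there is $N$ such that
$$ Y=\bigcup_{|t|\leq N}(te_j)\cdot U_i\quad\text{for all }i,j. $$
Thus among any $2N+1$ consecutive points of an $e_j$-orbit, one lies in $U_i$. It follows that $\sP_{\varphi(y)}$ has no seam of length $2N+1$. By Theorem~\ref{thm:seams}, $\sP$ is not minimal.
\end{proof}

\begin{cor}\label{cor:shift}
For $n\geq 3$, $\fzn$ has no Borel, nondegenerate, minimal regulated partition.
\end{cor}

\begin{proof}
Choose real numbers $\alpha_1,\dots,\alpha_n$ so that $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\mathbb{Q}$. Let $\Z^n$ act on $\T=\R/\Z$ by $g\cdot\theta=\theta+\sum_ig_i\alpha_i$. This action is free, and each $e_j$ acts minimally. Let $H\subseteq\T$ be a closed half circle, and define $\varphi\colon\T\to 2^{\Z^n}$ by
$$ \varphi(\theta)(g)=1\iff g\cdot\theta\in H. $$
Then $\varphi$ is Borel and equivariant. If $\theta\neq\theta'$, there is an open arc of $\beta\in\T$ with $\theta+\beta\in H$ and $\theta'+\beta\notin H$. This arc contains some $\sum_ig_i\alpha_i$, so $\varphi(\theta)\neq\varphi(\theta')$. Thus $\varphi$ is injective, and since the action on $\T$ is free, $\varphi$ takes values in $\fzn$. Now apply Theorem~\ref{thm:lower}.
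\end{proof}

This completes the proof of Theorem~\ref{thm:main1}. For Theorem~\ref{thm:main2}, Lemma~\ref{lem:slide} and Theorem~\ref{thm:upper} give
$$ n+1\leq\gamma_B(n)\leq\gamma_c(n)\leq 2^{n-1}+1 $$
for all $n\geq 2$, and Corollary~\ref{cor:shift} raises the lower bound to $n+2$ when $n\geq 3$.

\section{Remarks on Other Actions}\label{sec:remarks}

We close by checking that Theorem~\ref{thm:main1}(2) cannot hold for all free Borel actions. We use the classical brick partition going back to Lebesgue, constructed as in \cite[Lemma 4.6]{GJ2026}.

\begin{lem}
For every $n\geq 1$ there is a minimal regulated partition $\sL_n$ of $\Z^n$ which is invariant under translation by $2^n\Z^n$, and in which every side of every rectangle has at least two points.
\end{lem}

\begin{proof}
Let $\sL_1=\{\{2t,2t+1\}\colon t\in\Z\}$. Given $\sL_n$, let $\sA$ be its preimage under the coordinatewise map $x\mapsto\lfloor x/2\rfloor$, and let $\sB$ be the translate of $\sA$ by $(1,\dots,1)$. Let $\sL_{n+1}$ consist of the rectangles
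$$ A\times\{4t,4t+1\}\quad\text{and}\quad B\times\{4t+2,4t+3\}\qquad(A\in\sA,\ B\in\sB,\ t\in\Z). $$
Only minimality needs checking. If $x\in\Z^n$ has $k$ odd coordinates, then $x+\{0,1\}^n$ maps onto a unit $k$-cube, so by Lemma~\ref{lem:slide} it meets at most $k+1$ elements of $\sA$. Similarly it meets at most $n-k+1$ elements of $\sB$. Hence a unit $(n+1)$-cube meets at most $n+2$ elements of $\sL_{n+1}$.
\end{proof}

Thus the translation action of $\Z^n$ on the discrete Polish space $\Z^n$ has a clopen, nondegenerate, minimal regulated partition. There is also a compact example. Let $\Z_2$ denote the $2$-adic integers, and let $\Z^n$ act on $(\Z_2)^n$ by translation. This is the dyadic odometer, a free continuous action with all orbits dense. The sets
$$ R+z\qquad\big(R\in\sL_n,\ z\in(2^n\Z_2)^n\big) $$
form a clopen, nondegenerate, minimal regulated partition of $(\Z_2)^n$, by the periodicity of $\sL_n$. So in Theorem~\ref{thm:lower} the minimality of each generator cannot be weakened to the minimality of the whole action.

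\end{document}
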